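\documentclass[intlimits]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\title[A short proof of $L^1$ well-posedness]{Truncation and a short proof of $L^1$ well-posedness for fractional conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35L65}
\keywords{Kinetic solution, entropy solution, L\'evy operator, degenerate diffusion, truncation, integrable data}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the two main theorems of Alibaud, Andreianov and Ou\'edraogo on kinetic solutions of conservation laws with nonlinear L\'evy diffusion: well-posedness for integrable data, and agreement with entropy solutions in the bounded case. The assumptions are unchanged. The key point is that the truncations of a kinetic solution satisfy the usual entropy inequalities, with small and large jumps separated, up to a measure of small mass. One doubling of variables then compares them with the solution of an ordinary differential equation in $L^1$. This single estimate leads to existence, uniqueness and continuity in time. No result on entropy solutions is assumed.
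\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{cauchy}
\begin{cases}
\partial_t u+\nabla\cdot F(u)+g[A(u)]=0 & \text{in } Q:=(0,\infty)\times\R^d,\\
u(0,\cdot)=u_0\in L^1(\R^d),
\end{cases}
\end{equation}
where the L\'evy operator $g$ acts on test functions by
\begin{equation}\label{def-g}
g[\varphi]:=\lim_{r\downarrow0}g^r[\varphi],\qquad
g^r[\varphi](x):=\int_{|z|>r}\big(\varphi(x)-\varphi(x+z)\big)\,d\mu(z).
\end{equation}
The following assumptions are in force in all the statements below:
\begin{align}
&F:\R\to\R^d \text{ is locally Lipschitz},\label{hypF}\\
&A:\R\to\R \text{ is locally Lipschitz and nondecreasing},\label{hypA}\\
&\mu\ge0 \text{ is an even Borel measure, } \mu(\{0\})=0,\ \textstyle\int(|z|^2\wedge1)\,d\mu<\infty.\label{hypmu}
\end{align}
The model case is $g=(-\Delta)^{\alpha/2}$, $0<\alpha<2$, with power nonlinearities. The diffusion may degenerate on whole intervals. Since there is no growth condition, $F(u)$ and $A(u)$ need not be locally integrable for an integrable function $u$.

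\subsubsection*{State-of-the-art}
For local equations, the theory of bounded entropy solutions is due to Kruzhkov \cite{Kru} and Carrillo \cite{Car}. Integrable data can be handled either by kinetic solutions \cite{LPT,Per,CP} or by renormalized solutions \cite{BCW,BK}. For nonlocal equations, bounded entropy solutions are studied by a \emph{cutting technique}: the jumps larger than $r$ act on the solution, and the others on the test function. It goes back to Cockburn, Gripenberg and Londen \cite{CGL} and to Alibaud \cite{Ali}. Cifani and Jakobsen \cite{CJ} used it to solve \eqref{cauchy} in $L^1\cap L^\infty$.

A kinetic formulation for $BV$ solutions, linear $A$ and $\alpha<1$ appears in \cite{WDL}. The general $L^1$ theory is due to Alibaud, Andreianov and Ou\'edraogo \cite{AAO}, who found the explicit dissipation measure recalled in \eqref{def-n}. They remark that cutting does not appear suited to kinetic solutions, and adapt instead the method of Chen and Perthame \cite{CP}. Their proof has four main components:
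\begin{enumerate}[(a)]
\item the well-posedness theorem of \cite{CJ};
\item the construction of a defect measure from the entropy inequalities;
\item the strong attainment of the initial datum by every kinetic solution, proved through weak compactness in $L^1$, weak limits of kinetic functions and a tightness estimate;
\item a contraction estimate for regularized kinetic functions, which needs a pointwise lower bound on the regularized dissipation and a four-point inequality checked case by case.
\end{enumerate}
The same dissipation measure was later used by Chaudhary \cite{Cha} for stochastic equations on the torus with globally Lipschitz $A$, together with a doubling of variables and a vanishing viscosity limit. On renormalized solutions of nonlocal convection--diffusion problems, see also \cite{OHI}.

\subsubsection*{Main contribution}
We prove the two main results of \cite{AAO}, restated as Theorems~\ref{thm:equiv} and~\ref{thm:wp}, without any of (a)--(d). The idea is that cutting does apply to a kinetic solution once it has been truncated. We use this to show that the solutions $u_h$ of an ordinary differential equation in $L^1$ converge as $h\downarrow0$, and that every kinetic or entropy solution equals their limit. Both facts come from one estimate, Lemma~\ref{lem:comp}. Contraction, continuity in time and the initial condition are then inherited from $u_h$. Apart from integration theory, we only use the Cauchy--Lipschitz theorem and the weak compactness of bounded sets of measures.

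\subsubsection*{Truncated entropy inequalities}
We write the dissipation of \cite{AAO} as the integral of a nonnegative quantity over all jumps $z$ and all levels $\xi$. We may therefore discard the jumps $|z|\le r$ and the levels $|\xi|\ge R$ in one step. What remains is the inequality of \cite{CJ} for the truncation $w$ of $u$ at heights $\pm R$,
\begin{multline*}
\partial_t|w-k|+\nabla\cdot\big\{\sgn(w-k)(F(w)-F(k))\big\}\\
+(g-g^r)\big[|A(w)-A(k)|\big]+\sgn(w-k)\,g^r[A(w)]\le\sigma,
\end{multline*}
with an error measure $\sigma$ whose mass tends to $0$ as $R\to\infty$. Allowing such an error is the idea behind the renormalized solutions of B\'enilan, Carrillo and Wittbold \cite{BCW}; see also \cite{BP}.

\subsubsection*{An approximation by jumps}
The equation for $u_h$ keeps the jumps larger than $h$, and replaces the convection at level $\xi$ by a displacement $hF'(\xi)$ occurring at rate $1/h$. Its convective part is a continuous-time form of the transport-collapse scheme of Brenier \cite{Bre} and Giga and Miyakawa \cite{GM}; related nonlocal models are studied in \cite{DHL}. We compare $w$ with $u_h$ by Kuznetsov's method \cite{Kuz}, which was developed for bounded solutions of \eqref{cauchy} in \cite{ACJ,CJ2}. In this comparison the large jumps are treated as in \cite{CJ}, and the time mollifier is one-sided as in \cite{EGH}, so that only one of the two functions has to be continuous in time. All these steps are proved here.

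\subsubsection*{Outline of the paper}
Section~\ref{sec:def} contains the definitions and the theorems. The dissipation and the functions $u_h$ are studied in Section~\ref{sec:prelim}, and the truncated inequalities in Section~\ref{sec:trunc}. Uniqueness is proved in Section~\ref{sec:uniq} and existence in Section~\ref{sec:ex}.

\subsubsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\|\sigma\|$ for the mass of a measure. We set $\tau_zf(x):=f(x+z)$, $T_Ra:=\max\{-R,\min\{a,R\}\}$, $\sgn0:=0$ and $g^0:=g$. The operators $\tau_z$, $\nabla$ and $g^r$ act on the space variable only. The space $L^\infty_0(\R)$ consists of the bounded $\nu$ with $\|\nu\|_{L^\infty(|\xi|>R)}\to0$ as $R\to\infty$. All functions are represented by Borel functions, with $F'$ and $A'\ge0$ locally bounded. Lebesgue measure is often omitted from integrals.

\section{Entropy and kinetic solutions: Definitions and main results}\label{sec:def}

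Both notions of solution are those used in \cite{AAO}. The first one comes from \cite{CJ}.

\begin{defi}[Entropy solutions]\label{def:entropy}
For $u_0\in L^1\cap L^\infty(\R^d)$, we call $u\in L^\infty(\R^+;L^1(\R^d))\cap L^\infty(Q)$ an entropy solution of \eqref{cauchy} if
\begin{multline}\label{entropy}
\int_Q\Big\{S(u)\partial_t\varphi+\eta(u)\cdot\nabla\varphi-\beta(u)(g-g^r)[\varphi]-S'(u)\,g^r[A(u)]\,\varphi\Big\}\\
+\int_{\R^d}S(u_0)\varphi(0,\cdot)\ge0
\end{multline}
whenever $r>0$, $0\le\varphi\in\D(\R^{d+1})$, $S\in C^2(\R)$ is convex, $\eta'=S'F'$ and $\beta'=S'A'$.
\end{defi}

The second one involves the kinetic function and the linear operator
\[
\chi_a(\xi):=\one_{0<\xi<a}-\one_{a<\xi<0},\qquad
L^0_\xi\varphi:=F'(\xi)\cdot\nabla\varphi-A'(\xi)\,g[\varphi],
\]
together with the nonlocal dissipation
\begin{equation}\label{def-n}
n(t,x,\xi):=\int_{\R^d}|A(u(t,x+z))-A(\xi)|\,\one_{\conv\{u(t,x),u(t,x+z)\}}(\xi)\,d\mu(z).
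\end{equation}
Here $\conv\{a,b\}$ is the open interval with endpoints $a$ and $b$. We identify $n$ with the measure $n\,dt\,dx\,d\xi$.

\begin{defi}[Kinetic solutions]\label{def:kinetic}
For $u_0\in L^1(\R^d)$, we call $u\in L^\infty(\R^+;L^1(\R^d))$ a kinetic solution of \eqref{cauchy} if there are a nonnegative Radon measure $m$ on $[0,\infty)\times\R^{d+1}$ and a function $\nu\in L^\infty_0(\R)$ such that $q:=m+n$ satisfies
\begin{equation}\label{marginal}
\int\phi(\xi)\,dq\le\int_\R\phi\,\nu\qquad\text{for all }0\le\phi\in\D(\R)
\end{equation}
and, for all $\Phi\in\D(\R^{d+2})$,
\begin{equation}\label{kinetic}
\int_{Q\times\R}\chi_u\,\big(\partial_t\Phi+L^0_\xi\Phi\big)+\int_{\R^{d+1}}\chi_{u_0}\,\Phi(0,\cdot)=\int\partial_\xi\Phi\,dq.
\end{equation}
\end{defi}

\begin{remark}
In \cite{AAO} the indicator in \eqref{def-n} equals $1/2$ at the endpoints. This changes $n$ only on the null set $\{\xi=u(t,x)\}$, so the definition is the same. By Fubini's theorem, the measure $n$ does not depend on the representative of $u$ either.
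\end{remark}

Here are the results of \cite{AAO} that we prove.

\begin{theo}[Entropy versus kinetic solutions]\label{thm:equiv}
Suppose that $u_0\in L^1\cap L^\infty(\R^d)$. In the class $L^\infty(\R^+;L^1(\R^d))\cap L^\infty(Q)$, the entropy solutions and the kinetic solutions of \eqref{cauchy} are the same.
\end{theo}

\begin{theo}[Well-posedness in $L^1$]\label{thm:wp}
For every $u_0\in L^1(\R^d)$, exactly one pair $(u,m)$ satisfies Definition~\ref{def:kinetic}. One has $u\in C([0,\infty);L^1(\R^d))$, $u(0)=u_0$ and $\|u(t)\|_1\le\|u_0\|_1$ for all $t\ge0$. If $\tilde u$ is the kinetic solution with datum $\tilde u_0\in L^1(\R^d)$, then for all $t\ge0$,
\begin{equation}\label{contraction}
\|(u(t)-\tilde u(t))^\pm\|_1\le\|(u_0-\tilde u_0)^\pm\|_1,
\end{equation}
and in particular $\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1$.
\end{theo}

\section{Preliminary lemmas}\label{sec:prelim}

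\subsection{The kinetic function and the operator $g$}
The function $\chi_a(\xi)$ is nondecreasing in $a$, and $\chi_b-\chi_a=\one_{b>\xi}-\one_{a>\xi}$ for a.e.\ $\xi$. Hence
\begin{gather}
\int_\R\psi\,(\chi_b-\chi_a)=\int_a^b\psi\quad(\psi\in L^1_{\rm loc}),\qquad\int_\R|\chi_b-\chi_a|=|b-a|,\label{chi1}\\
\sgn(\xi-a)(\chi_b-\chi_a)=|\chi_b-\chi_a|\quad\text{a.e.},\qquad\one_{|\xi|<R}\,\chi_a=\chi_{T_Ra}.\label{chi2}
\end{gather}
Because $\mu$ is even, $\int\varphi\,g^r[f]=\int f\,g^r[\varphi]$ for $r>0$, $f\in L^1$ and $\varphi\in L^\infty$. For the same reason, $(g^h-g^r)[\varphi]=\frac12\int_{h<|z|\le r}(2\varphi-\tau_z\varphi-\tau_{-z}\varphi)\,d\mu$ when $\varphi\in\D(\R^d)$ and $0\le h\le r$. This function has zero integral, and Taylor's formula gives
\begin{equation}\label{small}
\|(g^h-g^r)[\varphi]\|_p\le\|\nabla^2\varphi\|_p\int_{|z|\le r}|z|^2\,d\mu,\qquad p=1,\infty.
\end{equation}

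\subsection{The dissipation of a jump kernel}
By a \emph{kernel} we mean a measurable family $\kappa=(\kappa_\xi)_{\xi\in\R}$ of nonnegative measures on $\R^d$. We write $d\kappa:=\kappa_\xi(dz)\,d\xi$, and call $\kappa$ \emph{bounded} if $|\kappa|:=\sup_\xi\kappa_\xi(\R^d)$ is finite. In that case, integration in $x$ first shows that for $f=f(x,\xi)\in L^1(\R^{d+1})$,
\begin{equation}\label{cancel}
\iint|\tau_zf-f|\,d\kappa\,dx\le2|\kappa|\,\|f\|_{L^1(\R^{d+1})},\qquad\iint(\tau_zf-f)\,d\kappa\,dx=0.
\end{equation}
Given $u=u(t,x)$, integrable in $x$ for a.e.\ $t$, we define
\begin{equation}\label{def-N}
N_\kappa[u](t,x,k):=\int(\one_{\xi>k}-\one_{u>k})\,(\tau_z\chi_u-\chi_u)\,d\kappa,\qquad k\in\R.
\end{equation}

\begin{lem}\label{lem:N}
\begin{enumerate}[\rm(i)]
\item The integrand in \eqref{def-N} is nonnegative. In particular, $N_\kappa[u]$ is nondecreasing in $\kappa$.
\item If $\kappa_\xi=A'(\xi)\mu$, then $N_\kappa[u]=n$ a.e.
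\item If $\kappa$ is bounded and $\psi$ is Lipschitz with $\psi'\in L^1(\R)$, then a.e.\ in $Q$,
\begin{equation}\label{key}
\int_\R\psi'(k)\,N_\kappa[u]\,dk=\int\big(\psi(\xi)-\psi(u)\big)(\tau_z\chi_u-\chi_u)\,d\kappa.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both factors are nonnegative for $\xi>u$ and nonpositive for $\xi<u$.

(ii) Fix $z$ and put $a=u$, $b=\tau_zu$. The integral in $\xi$ is $\int_a^b(\one_{\xi>k}-\one_{a>k})A'(\xi)\,d\xi$. It equals $|A(b)-A(k)|$ if $k\in\conv\{a,b\}$, and vanishes for every other $k\ne a$.

(iii) Use $\int\psi'(k)(\one_{\xi>k}-\one_{u>k})\,dk=\psi(\xi)-\psi(u)$ and Fubini's theorem, which applies by \eqref{cancel}.
\end{proof}

Truncating and cutting will amount to replacing $A'(\xi)\mu$ by the smaller, bounded kernel
\[
\lambda^{r,R}_\xi:=\one_{|\xi|<R}\,A'(\xi)\,\mu|_{\{|z|>r\}},\qquad r,R>0.
\]

\subsection{The approximate equation}
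For $h>0$, consider the problem
\begin{equation}\label{ode}
\partial_tu_h=\int(\tau_z\chi_{u_h}-\chi_{u_h})\,d\kappa^h,\quad u_h(0)=u_0,
\qquad\kappa^h_\xi:=\tfrac1h\,\delta_{-hF'(\xi)}+\lambda^{h,1/h}_\xi.
\end{equation}
The kernel $\kappa^h$ is bounded. By \eqref{chi1} and \eqref{cancel}, the right-hand side is a globally Lipschitz map of $L^1(\R^d)$ into itself. So \eqref{ode} has a unique solution $u_h\in C^1([0,\infty);L^1(\R^d))$. We take a representative which is locally absolutely continuous in $t$ for a.e.\ $x$, so that the chain rule applies. Let us set $q_h:=N_{\kappa^h}[u_h]$ and
\[
L^h_\xi\varphi:=\int_{\R^d}(\tau_{-z}\varphi-\varphi)\,\kappa^h_\xi(dz)
=\frac{\tau_{hF'(\xi)}\varphi-\varphi}{h}-\one_{|\xi|<1/h}\,A'(\xi)\,g^h[\varphi].
\]
Let also $S_k(a):=(a-k)^+$ for $k\ge0$, $S_k(a):=(k-a)^+$ for $k<0$, and
\[
\nu_0(k):=\int_{\R^d}S_k(u_0),\qquad\eps_R:=\|u_0-T_Ru_0\|_1=\nu_0(R)+\nu_0(-R).
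\]
Then $\eps_R\to0$ as $R\to\infty$, and $\nu_0(k)\le\eps_R$ for $|k|\ge R$. As $\nu_0\le\|u_0\|_1$, we have $\nu_0\in L^\infty_0(\R)$.

\begin{lem}\label{lem:ode}
\begin{enumerate}[\rm(i)]
\item Any two solutions of \eqref{ode}, with the same $h$ and with data $u_0$, $\tilde u_0$, satisfy \eqref{contraction}. Moreover, $\|u_h(t)\|_1\le\|u_0\|_1$ and $\|\tau_zu_h(t)-u_h(t)\|_1\le\|\tau_zu_0-u_0\|_1$.
\item We have $\int_Qq_h(\cdot,k)\le\nu_0(k)$ for all $k$, and $\|u_h(t)-T_Ru_h(t)\|_1\le\eps_R$.
\item The identity \eqref{kinetic} holds with $u_h$, $L^h_\xi$, $q_h$ in place of $u$, $L^0_\xi$, $q$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $h$ from $u_h$ and $\kappa^h$.

(i) Put $f=\chi_u-\chi_{\tilde u}$. Since $\one_{u>\tilde u}\,f=f^+$,
\[
\partial_t(u-\tilde u)^+=\int\one_{u>\tilde u}\,(\tau_zf-f)\,d\kappa\le\int(\tau_zf^+-f^+)\,d\kappa.
\]
The last term has zero integral in $x$ by \eqref{cancel}. Exchanging $u$ and $\tilde u$ gives the other sign in \eqref{contraction}. The two remaining bounds are the cases $\tilde u=0$ and $\tilde u=\tau_zu$.

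(ii) Since $S_k'(a)=\one_{a>k}-\one_{0>k}$, the definition \eqref{def-N} gives
\[
\partial_tS_k(u)+q_h(\cdot,k)=\int S_k'(\xi)\,(\tau_z\chi_u-\chi_u)\,d\kappa.
\]
Hence $\int_{\R^d}S_k(u(t))+\int_0^t\int_{\R^d}q_h(\cdot,k)=\nu_0(k)$, again by \eqref{cancel}. Both terms are nonnegative, and $|a-T_Ra|=S_R(a)+S_{-R}(a)$, so both claims follow.

(iii) The time derivative of $\int_\R\chi_u\Phi\,d\xi=\int_0^u\Phi\,d\xi$ is $\int_\R\chi_u\partial_t\Phi\,d\xi+\Phi(t,x,u)\,\partial_tu$. The left-hand side of the identity is therefore
\[
\int_{Q\times\R}\chi_u\,L^h_\xi\Phi-\int_Q\Phi(t,x,u)\,\partial_tu
=\int_Q\int\big(\Phi(t,x,\xi)-\Phi(t,x,u)\big)(\tau_z\chi_u-\chi_u)\,d\kappa,
\]
which equals $\int\partial_\xi\Phi\,dq_h$ by \eqref{key}.
\end{proof}

\section{From kinetic solutions to entropy inequalities}\label{sec:trunc}

We treat kinetic solutions ($h=0$) and the functions $u_h$ ($h>0$) together. Let
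\begin{equation}\label{param}
R,r>0,\qquad0\le h\le\min\{r,1/R\}.
\end{equation}
For $|\xi|<R$, the operator $L^{h,r}_\xi:=L^h_\xi+A'(\xi)g^r$ contains only the convection and the small jumps. If $\varphi\in\D(\R^d)$, then $L^{h,r}_\xi\varphi$ has zero integral, and by \eqref{small} and Taylor's formula,
\begin{equation}\label{consistency}
\|L^{h,r}_\xi\varphi-F'(\xi)\cdot\nabla\varphi\|_1\le\gamma_R(r)\,\|\nabla^2\varphi\|_1,
\end{equation}
where $\gamma_R(r):=\sup_{|\xi|<R}\big(r|F'(\xi)|^2+A'(\xi)\int_{|z|\le r}|z|^2\,d\mu\big)$ tends to $0$ as $r\downarrow0$.

\begin{lem}[Truncation]\label{lem:trunc}
Assume \eqref{param}. If $h=0$, let $u$ be a kinetic solution, with $\nu$ as in \eqref{marginal}. If $h>0$, let $u=u_h$ and $\nu=\nu_0$. Put $w=T_Ru$ and $w_0=T_Ru_0$. There is a measure $\sigma\ge0$ on $[0,\infty)\times\R^d$, with $\|\sigma\|\le2\|\nu\|_{L^\infty(|\xi|>R)}$, such that
\begin{multline}\label{E}
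\int_{Q\times\R}\psi(\xi)\chi_w\,\big(\partial_t\varphi+L^{h,r}_\xi\varphi\big)-\int_Q\psi(w)\,g^r[A(w)]\,\varphi\\
+\int_{\R^{d+1}}\psi(\xi)\chi_{w_0}\,\varphi(0,\cdot)\ge-\int\varphi\,d\sigma
\end{multline}
for all $0\le\varphi\in\D(\R^{d+1})$ and all continuous nondecreasing $\psi:\R\to[-1,1]$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda^{r,R}$, and $q=q_h$ if $h>0$. In both cases $q\ge N_\lambda[u]$ by Lemma~\ref{lem:N}, and \eqref{marginal} and \eqref{kinetic} hold, the latter with $L^h_\xi$.

Take $\zeta_j\in\D((-R-\frac1j,R+\frac1j))$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $[-R,R]$ and $\int|\zeta_j'|=2$. By \eqref{marginal}, the measures $\varphi\mapsto\int\varphi(t,x)|\zeta_j'(\xi)|\,dq$ have mass at most $2\|\nu\|_{L^\infty(|\xi|>R)}$. Let $\sigma$ be the weak-$\star$ limit of a subsequence.

By approximation we may assume $\psi$ smooth. For $\Phi=\varphi(t,x)\psi(\xi)\zeta_j(\xi)$ we have $\partial_\xi\Phi\ge\varphi\,\psi'\,\one_{|\xi|<R}-\varphi\,|\zeta_j'|$. Insert $\Phi$ in \eqref{kinetic} and let $j\to\infty$. By dominated convergence and \eqref{chi2},
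\begin{multline}\label{E0}
\int_{Q\times\R}\psi\chi_w\big(\partial_t\varphi+L^h_\xi\varphi\big)+\int_{\R^{d+1}}\psi\chi_{w_0}\varphi(0,\cdot)\\
\ge\int_Q\varphi\int_{-R}^R\psi'(k)N_\lambda[u]\,dk-\int\varphi\,d\sigma.
\end{multline}
Now apply \eqref{key} to $\psi\circ T_R$. The kernel $\lambda$ lives on $|\xi|<R$, where $\chi_u=\chi_w$, so that
\begin{align*}
\int_{-R}^R\psi'(k)N_\lambda[u]\,dk&=\int\big(\psi(\xi)-\psi(w)\big)(\tau_z\chi_w-\chi_w)\,d\lambda\\
&=\psi(w)\,g^r[A(w)]-\int_\R\psi(\xi)A'(\xi)\,g^r[\chi_w]\,d\xi.
\end{align*}
Substitute this in \eqref{E0} and move $g^r$ from $\chi_w$ onto $\varphi$. The result is \eqref{E}.
\end{proof}

For bounded functions, \eqref{E} is the usual entropy inequality.

\begin{corollary}\label{cor:bounded}
Let $u_0\in L^1\cap L^\infty(\R^d)$.
\begin{enumerate}[\rm(i)]
\item An entropy solution satisfies \eqref{E} with $h=0$ and $\sigma=0$, for all $r>0$ and all large $R$.
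\item A bounded kinetic solution is an entropy solution.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $|u|,|u_0|<R_0\le R$ and $h=0$. Additive constants in $S$, $\eta$, $\beta$ do not affect \eqref{entropy}. So by \eqref{chi1}, the left-hand sides of \eqref{entropy} and \eqref{E} agree as soon as $\psi=S'$ on $[-R_0,R_0]$. This proves (i), first for smooth $\psi$ and then by approximation. For (ii), apply Lemma~\ref{lem:trunc} to $\psi=c\,S'\circ T_{R_0}$ with $c>0$ small, and let $R\to\infty$, so that $\|\sigma\|\to0$.
\end{proof}

\section{Uniqueness and $L^1$ contraction}\label{sec:uniq}

In this section we identify all solutions with the limit of the $u_h$. The contraction principle will then follow from Lemma~\ref{lem:ode}(i).

\begin{theo}\label{thm:limit}
Let $u_0\in L^1(\R^d)$. As $h\downarrow0$, the functions $u_h$ converge to some $\bar u$ in $C([0,T];L^1(\R^d))$ for every $T>0$. Every kinetic solution of \eqref{cauchy} equals $\bar u$ a.e. If $u_0$ is bounded, so does every entropy solution.
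\end{theo}

\subsection{Reduction to a comparison estimate}
Let $\rho\in\D(\R^d)$ be even and nonnegative with $\int\rho=1$. The quantity
\[
\Omega(\rho):=\int_{\R^d}\|\tau_zu_0-u_0\|_1\,\rho(z)\,dz
\]
tends to $0$ when the support of $\rho$ shrinks to the origin, which we write $\rho\to\delta_0$.

\begin{lem}[Comparison]\label{lem:comp}
Assume \eqref{param} and $0<h'\le\min\{r,1/R\}$. Let $u$ satisfy $\|u(t)\|_1\le M$ for a.e.\ $t$, where $M\ge\|u_0\|_1$. Suppose that \eqref{E} holds for $w=T_Ru$, $w_0=T_Ru_0$ and some finite measure $\sigma\ge0$. Then for all $T>0$ and a.e.\ $t\in(0,T)$,
\begin{equation}\label{comp}
\|T_Ru(t)-u_{h'}(t)\|_1\le\|\sigma\|+3\eps_R+2\Omega(\rho)+4MT\gamma_R(r)\|\nabla^2\rho\|_1.
\end{equation}
\end{lem}

We first show how the theorem follows from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:trunc} we may take $u=u_h$ in \eqref{comp}, with $\|\sigma\|\le2\eps_R$. Together with Lemma~\ref{lem:ode}, this gives, for $0<h,h'\le\min\{r,1/R\}$,
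\[
\max_{0\le t\le T}\|u_h(t)-u_{h'}(t)\|_1\le6\eps_R+2\Omega(\rho)+4\|u_0\|_1T\gamma_R(r)\|\nabla^2\rho\|_1.
\]
The right-hand side is made arbitrarily small by choosing first $R$ and $\rho$, and then $r$. So $(u_h)$ is Cauchy as $h\downarrow0$; call $\bar u$ its limit.

Let now $u$ be a kinetic or an entropy solution. By Lemma~\ref{lem:trunc} or Corollary~\ref{cor:bounded}(i), \eqref{comp} applies for large $R$ with $\|\sigma\|\le2\|\nu\|_{L^\infty(|\xi|>R)}$, where $\nu:=0$ in the second case. Letting successively $h'\downarrow0$, $r\downarrow0$ and $\rho\to\delta_0$ along sequences, we get
\[
\|T_Ru(t)-\bar u(t)\|_1\le2\|\nu\|_{L^\infty(|\xi|>R)}+3\eps_R\qquad\text{for a.e. }t.
\]
The limit $R\to\infty$ shows that $u=\bar u$.
\end{proof}

\subsection{Proof of the comparison estimate}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Fix $|k|\le R$. In \eqref{E} we may subtract $\chi_k$ from $\chi_w$ and from $\chi_{w_0}$, because $\int_Q(\partial_t\varphi+L^{h,r}_\xi\varphi)+\int_{\R^d}\varphi(0,\cdot)=0$. Take then $\psi(\xi)=T_1(j(\xi-k))$, which tends to $\sgn(\xi-k)$ at every point as $j\to\infty$. By dominated convergence and \eqref{chi1}--\eqref{chi2},
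\begin{multline}\label{K}
\int_Q\Big\{|w-k|\,\partial_t\varphi+\int_\R|\chi_w-\chi_k|\,L^{h,r}_\xi\varphi\,d\xi-\sgn(w-k)\,g^r[A(w)]\,\varphi\Big\}\\
+\int_{\R^d}|w_0-k|\,\varphi(0,\cdot)\ge-\int\varphi\,d\sigma.
\end{multline}
By Lemma~\ref{lem:trunc}, the function $v:=T_Ru_{h'}$ satisfies the same inequality, with $h'$ in place of $h$ and with a measure of mass at most $2\eps_R$.

\medskip
\noindent\emph{Doubling the variables.}
Let $\theta\in\D((-1,T))$ with $0\le\theta\le1$ and $\theta(0)=1$, and let $0\le\omega\in\D((0,1))$ with $\int\omega=1$. Put
\[
\varphi(t,x,s,y):=\theta(t)\,\omega(s-t)\,\rho(x-y).
\]
Write \eqref{K} for $w=w(t,x)$ with $k=v(s,y)$, and integrate over $(s,y)\in Q$. Do the same for $v=v(s,y)$ with $k=w(t,x)$, and add. The initial term of $v$ vanishes, since $\omega(-t)=0$ for $t\ge0$. The integral of $\varphi$ in either pair of variables is at most $1$, which bounds the measure terms by their masses. Thus
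\begin{equation}\label{doubled}
-\int_{Q\times Q}|w-v|\,\theta'(t)\,\omega(s-t)\,\rho(x-y)\le\|\sigma\|+2\eps_R+I_0+I_1+I_2,
\end{equation}
where, with $B(x,y):=A(w(t,x))-A(v(s,y))$,
\begin{align*}
I_0&:=\int_{\R^d\times Q}|w_0(x)-v(s,y)|\,\omega(s)\,\rho(x-y),\\
I_1&:=\int_{Q\times Q}\varphi\int_{|z|>r}\sgn(w-v)\big(B(x+z,y+z)-B(x,y)\big)\,d\mu(z),\\
I_2&:=\int_{Q\times Q}\theta(t)\,\omega(s-t)\int_{-R}^R|\chi_w-\chi_v|\,\big[(L^{h,r}_\xi\rho)(x-y)+(L^{h',r}_\xi\rho)(y-x)\big]\,d\xi.
\end{align*}
All the integrals converge absolutely, since $\|w(t)\|_1,\|v(s)\|_1\le M$ and $A$ is Lipschitz on $[-R,R]$.

\medskip
\noindent\emph{Large jumps.}
As $A$ is nondecreasing, $\sgn(w-v)B(x,y)=|B(x,y)|$. The inner integrand of $I_1$ is therefore at most $|B(x+z,y+z)|-|B(x,y)|$. Since $\varphi$ is invariant under $(x,y)\mapsto(x+z,y+z)$, we get $I_1\le0$.

\medskip
\noindent\emph{Convection and small jumps.}
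Since $\nabla\rho$ is odd, \eqref{consistency} shows that the bracket in $I_2$, as a function of $x-y$, has $L^1$ norm at most $2\gamma_R(r)\|\nabla^2\rho\|_1$. From $|\chi_w-\chi_v|\le|\chi_w|+|\chi_v|$ we deduce that $I_2\le4MT\gamma_R(r)\|\nabla^2\rho\|_1$.

\medskip
\noindent\emph{Conclusion.}
Let the support of $\omega$ shrink to $0$. Since $v\in C([0,\infty);L^1(\R^d))$ and $v(0)=w_0$, the term $I_0$ tends to $\iint|w_0(x)-w_0(y)|\rho(x-y)\le\Omega(\rho)$. For the same reason, the left-hand side of \eqref{doubled} tends to $-\int_0^T\theta'\Psi$, where
\[
\Psi(t):=\iint|w(t,x)-v(t,y)|\,\rho(x-y)\,dx\,dy.
\]
On $(0,T)$, the function $-\theta'$ can be any smooth probability density with compact support. Hence, for a.e.\ $t\in(0,T)$,
\[
\Psi(t)\le\|\sigma\|+2\eps_R+\Omega(\rho)+4MT\gamma_R(r)\|\nabla^2\rho\|_1.
\]
Finally, $\|w(t)-v(t)\|_1\le\Psi(t)+\Omega(\rho)$ by Lemma~\ref{lem:ode}(i), and $\|v(t)-u_{h'}(t)\|_1\le\eps_R$ by Lemma~\ref{lem:ode}(ii). This proves \eqref{comp}.
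\end{proof}

\section{Existence of kinetic solutions}\label{sec:ex}

It remains to pass to the limit in Lemma~\ref{lem:ode}.

\begin{theo}\label{thm:ex}
For every $u_0\in L^1(\R^d)$, the limit $\bar u$ of Theorem~\ref{thm:limit} is a kinetic solution of \eqref{cauchy}, with $\nu=\nu_0$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:ode}(i), $\bar u\in L^\infty(\R^+;L^1(\R^d))$. By Lemma~\ref{lem:ode}(ii), along some sequence $h\downarrow0$ the $q_h$ converge, against continuous functions with compact support, to a Radon measure $q\ge0$ on $[0,\infty)\times\R^{d+1}$. It satisfies \eqref{marginal} with $\nu=\nu_0$, by lower semicontinuity. For $\Phi\in\D(\R^{d+2})$ we have $L^h_\xi\Phi\to L^0_\xi\Phi$ uniformly, by \eqref{small} and Taylor's formula, while $\chi_{u_h}\to\chi_{\bar u}$ in $L^1((0,T)\times\R^{d+1})$ for all $T$. So Lemma~\ref{lem:ode}(iii) yields \eqref{kinetic} for $\bar u$ and $q$.

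We have to check that $q\ge n$. Let $0\le\phi\in\D(\R^{d+2})$ vanish for $t\ge T$, let $\psi(t,x,\xi):=\int_0^\xi\phi(t,x,k)\,dk$, and fix $\lambda=\lambda^{r,R}$. By \eqref{key},
\[
\int_{Q\times\R}\phi\,N_\lambda[v]=\int_Q\int\big(\psi(t,x,\xi)-\psi(t,x,v)\big)(\tau_z\chi_v-\chi_v)\,d\lambda.
\]
Here $\psi$ is bounded and Lipschitz in $\xi$, the kernel $\lambda$ is bounded, and $d\lambda$ is a finite measure. By \eqref{chi1} and \eqref{cancel}, the right-hand side is thus a Lipschitz function of $v\in L^1((0,T)\times\R^d)$. As $q_h\ge N_\lambda[u_h]$ for small $h$, we obtain $\int\phi\,dq\ge\int\phi\,N_\lambda[\bar u]$. When $r\downarrow0$ and $R\uparrow\infty$, the function $N_\lambda[\bar u]$ increases a.e.\ to the dissipation $n$ of $\bar u$, by Lemma~\ref{lem:N}. Hence $m:=q-n$ is a nonnegative Radon measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
One inclusion is Corollary~\ref{cor:bounded}(ii). Conversely, an entropy solution equals $\bar u$ by Theorem~\ref{thm:limit}, and is therefore a kinetic solution by Theorem~\ref{thm:ex}.
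\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
By Theorems~\ref{thm:limit} and~\ref{thm:ex}, $\bar u$ is the only kinetic solution. It is the limit of $u_h$ in $C([0,T];L^1(\R^d))$ for all $T$, so it is continuous in time and $\bar u(0)=u_0$. The $L^1$ bound and \eqref{contraction} pass to the limit from Lemma~\ref{lem:ode}(i).

Let finally $q=m+n$ and $\tilde q=\tilde m+n$ both satisfy Definition~\ref{def:kinetic} for this solution, and let $\phi\in\D(\R^{d+2})$. The choice $\Phi=\int_{\xi-R}^\xi\phi(t,x,k)\,dk$ in \eqref{kinetic} gives
\[
\int\phi\,d(q-\tilde q)=\int\phi(t,x,\xi-R)\,d(q-\tilde q).
\]
By \eqref{marginal}, the right-hand side tends to $0$ as $R\to\infty$. Thus $m=\tilde m$.
\end{proof}

\end{document}
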